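\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\allowdisplaybreaks

\title{The Relativistic Heun (van Diejen) Operators:\\
$E_8$ Spectral Symmetry for All Couplings\\
and Nondegeneracy on the Voronoi Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruijsenaars proved that the spectra of van Diejen's 8-coupling difference operator and its modular partner are invariant under the $E_8$ Weyl group, provided that the couplings lie in a punctured ball in $\R^8$ and that the ratio of the shift parameters avoids a discrete set. We remove both restrictions. On a natural space of entire functions the two operators have discrete, $W(E_8)$-invariant spectra for all couplings in $\C^8$ and all positive shift parameters. On the open Voronoi cell of a rescaled $E_8$ lattice they are commuting self-adjoint operators for an explicit positive measure, and each has simple spectrum. The size of the cell is optimal, since simplicity fails at a boundary point. We also prove Ruijsenaars' four conjectures on the asymptotics of eigenvalues, singular values and eigenvectors, and we show that the nondegeneracy he expected does not hold on all of his parameter polytope.
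\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 33E30; 39A45; 47B39; 81Q10; 81Q80

\tableofcontents

\section{Introduction and summary}\label{s1}

The relativistic Heun operator is the rank-one member of van Diejen's family of elliptic analytic difference operators (A$\Delta$Os) \cite{vD}. It depends on three positive numbers $r,a_+,a_-$ and on a coupling vector $\gamma=(\gamma_0,\dots,\gamma_7)\in\C^8$. Interchanging $a_+$ and $a_-$ gives a second A$\Delta$O, which commutes with the first. This paper is about the spectra of this pair $A_\pm(\gamma)$.

Our starting point is Ruijsenaars' paper \cite{R}, from which we take the notation
\begin{gather}
a=(a_++a_-)/2,\qquad a_s=\min(a_+,a_-),\qquad a_l=\max(a_+,a_-),\\
\zeta=(1,\dots,1),\qquad \sigma=-\tfrac14\langle\zeta,\gamma\rangle,\qquad \gamma'=-\gamma-\sigma\zeta .
\end{gather}
The $E_8$ roots are the vectors $\pm e_\mu\pm e_\nu$, $\mu\ne\nu$, and the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. The map $\gamma\mapsto-\gamma'$ is the reflection in the root $\zeta/2$. Together with the group $W(D_8)$ of permutations and even sign flips it generates $W(E_8)$.

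Two reality regimes occur in \cite{R}. In the first, $\gamma$ is real. In the second, $\gamma_0,\dots,\gamma_3$ are real, and $\gamma_4,\dots,\gamma_7$ have imaginary parts $\pm\pi/2r$ with sum zero. We put
\begin{gather}
\cC=\{\gamma\text{ in one of the two regimes}\mid \|\re\gamma\|_\infty<a\},\\
\Pi_r=\{\gamma\in\R^8\mid \|\gamma\|_\infty<a,\ \|\gamma'\|_\infty<a,\ 0<\sigma<a\}.
\end{gather}
For $\gamma\in\cC$ with $\re\gamma\in\Pi_r$, Ruijsenaars obtains an orthonormal base $f_n(\gamma)$ of joint eigenfunctions from the singular value decomposition of a Hilbert--Schmidt operator. This defines commuting self-adjoint operators. His spectral symmetry theorem \cite[Theorem~6.3]{R} says that their spectra are $W(E_8)$-invariant on the punctured ball
\begin{equation}\label{ball}
\{\gamma\in\R^8\mid 0<\|\gamma\|_2<a\}.
\end{equation}
It requires $a_l/a_s\ne1,2$ for the operator with shift $a_s$, and $a_l/a_s\notin\N$ for the one with shift $a_l$. He leaves open whether either spectrum is simple, and whether the second operator is unbounded or bounded below. He also makes four conjectures about the limit $n\to\infty$.

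Later work has clarified the origin of the symmetry. Atai and Noumi \cite{AN} realize the $E_8$ reflections by gauge and integral transformations, also in higher rank, and construct eigenfunctions for special couplings. Noumi, Ruijsenaars and Yamada \cite{NRY} relate the operator to the Lax equation of the elliptic Painlev\'e equation. Gauge theory yields series expansions for eigenvalues and ground states \cite{CHKSW,NNR}. Rigorous spectral results are available for finite truncations \cite{vDG} and for the models of type $A$ \cite{LNS}. To our knowledge, however, \cite[Theorem~6.3]{R} is still the strongest published statement on the $E_8$ symmetry of these spectra.

To describe our results, we introduce the open Voronoi cell of the lattice $2aE_8$,
\begin{equation}\label{cell}
\cV=\{\gamma\in\R^8\mid \langle\alpha,\gamma\rangle<2a\ \text{for all 240 roots }\alpha\}.
\end{equation}
It contains the ball \eqref{ball}, has about 63 times its volume, and is not contained in $\cC$. Everything below holds for \emph{all} $a_+,a_->0$.

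In Section~\ref{s2} we define, for each $\gamma\in\C^8$, a space $\cX(\gamma)$ of entire functions on which both A$\Delta$Os act. It is cut out by relations between function values at half-lattice points. The lowest of these relations were found in \cite{R} as properties of the eigenfunctions, and conditions of the same kind occur in Chalykh's work on integer couplings \cite{Cha}. Here we impose the whole family from the start, and we show that it has a good limit at rational $a_+/a_-$.

In Section~\ref{s3} we prove that the eigenvalues of $A_\delta(\gamma)$ on $\cX(\gamma)$, counted with algebraic multiplicity, form a discrete multiset $\Sigma_\delta(\gamma)=\{E_{n,\delta}(\gamma)\}_{n\ge0}$ with
\begin{equation}\label{Eas}
E_{n,\delta}(\gamma)\sim\exp(2nra_{-\delta}),\qquad n\to\infty,\qquad\delta=+,-.
\end{equation}

Section~\ref{s4} shows that for $\gamma\in\cC\cup\cV$ these are the spectra of commuting self-adjoint operators $\hat A_\pm(\gamma)$. Up to a $W(E_8)$-invariant additive constant, they are the operators of \cite{R} wherever those are defined. Outside $\cC$ the measure acquires finitely many point masses, as it does for the Askey--Wilson polynomials \cite{AW}.

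Section~\ref{s5} contains the main results. Theorem~\ref{tE8} states that
\begin{equation}
\Sigma_\pm(w\gamma)=\Sigma_\pm(\gamma),\qquad w\in W(E_8),\quad\gamma\in\C^8.
\end{equation}
Its proof continues analytically the equality of the spectra for $\gamma$ and $\gamma'$, which \cite{R} establishes on $\Pi_r$. Theorem~\ref{tV} states that on $\cV$ a single ordering of the joint eigenfunctions gives
\begin{equation}
E_{0,\delta}(\gamma)<E_{1,\delta}(\gamma)<E_{2,\delta}(\gamma)<\cdots,\qquad\delta=+,-,
\end{equation}
and that every level is a real-analytic $W(E_8)$-invariant function. By Theorem~\ref{tsharp}, this fails on the closure of $\cV$. The same theorem exhibits degenerate eigenvalues inside $\Pi_r$, contrary to the expectation voiced in the proof of \cite[Theorem~6.2]{R}. The proof of simplicity combines the Casorati determinant of \cite[Lemma~4.5]{R} with a bilinear identity and Jensen's formula. The identity is a relative of the quantum Wronskian relations known for Baxter equations and other modular pairs \cite{BLZ,Ser}.

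Section~\ref{s6} proves the four asymptotic conjectures of \cite{R} on all of $\Pi_r$. Those on singular values and eigenvectors were proved there for $\sigma<a_s$ and, up to signs, for $2\sigma<a_s$ (or for self-dual $\gamma$ with $\sigma<a_s$). One question from \cite{R} that we do not settle is whether \emph{all} singular values are nondegenerate; we show this only for large $n$.

Appendix~\ref{sA} lists the special function identities we use, and Appendix~\ref{sB} proves Lemma~\ref{lflat}. For the Toeplitz index formula, Riesz projections and Lidskii's theorem we refer to \cite{GGK}.

\section{The invariant spaces $X_\rho(\gamma)$, $\gamma\in\C^8$}\label{s2}

\subsection{The difference operators}

We fix $r$ and let $\varpi=(a_+,a_-,\gamma)$ vary over $\Omega=(0,\infty)^2\times\C^8$. A function of $\varpi$ is called \emph{analytic} if it extends holomorphically to a complex neighborhood. We use the multiplicative variables
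\begin{equation}
z=e^{-2irx},\quad p=e^{-2ra_+},\quad q=e^{-2ra_-},\quad s=(pq)^{1/2},\quad h_\mu=e^{-2r\gamma_\mu},\quad \xi=e^{4r(\sigma-a)}.
\end{equation}
Even $\pi/r$-periodic functions of $x$ become \emph{symmetric} functions, $H(z)=H(1/z)$. We write $f(uz^{\pm})=f(uz)f(u/z)$ and denote the unit circle by $\T$. With the functions of Appendix~\ref{sA}, let
\begin{gather}
D(z)=\prod_{\mu=0}^7(h_\mu^{\pm}z;p,q),\qquad P(z)=\prod_{\mu=0}^7(sz^{\pm}/h_\mu;p,q),\\
c(z)=\Gamma(z^2)D(sz),\qquad w(z)=1/c(z^\pm).
\end{gather}
In \cite{R} our $P$, $c$ and $w$ are called $P$, $cP$ and $w_H$. The first A$\Delta$O is
\begin{gather}
(A_+H)(z)=V(z)H(qz)+V(1/z)H(z/q)+V_b(z)H(z),\\
V(z)=\frac{c(z)}{c(qz)}=\frac{\prod_\mu(sh_\mu^\pm z;p)}{\theta_p(z^2)\theta_p(qz^2)},\label{V}\\
V_b(z)=\sum_{\epsilon=\pm1}\frac{b_\epsilon\,\cE(\epsilon z)+b'_\epsilon\,\cE(\epsilon p^{1/2}z)}{2\theta_p(-s)^2},\qquad
\cE(z)=\frac{\theta_p(-p^{1/2}z)^2}{\theta_p(q^{-1/2}z^\pm)},\label{Vb}\\
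b_\epsilon=\prod_\mu\theta_p(\epsilon p^{1/2}h_\mu),\qquad b'_\epsilon=pe^{-4r\sigma}\prod_\mu\theta_p(\epsilon h_\mu).
\end{gather}
The function $V_b$ is symmetric and $p$-periodic, that is, invariant under $z\mapsto pz$. The partner $A_-$ arises by interchanging $p$ and $q$, so it usually suffices to treat $A_+$. The two A$\Delta$Os commute, because the coefficients of $c^{-1}A_+c$ are $p$-periodic and those of $c^{-1}A_-c$ are $q$-periodic.

Our $A_\pm$ differ from the operators $A^H_\pm$ of \cite{R} by additive constants that are $W(E_8)$-invariant functions of $\gamma$; see Appendix~\ref{sA}. Our choice of constant is finite for all $a_+/a_-$.

\subsection{The resonance conditions}

For $\epsilon=\pm1$ and integers $k,\ell\ge1$ we call $\epsilon p^{k/2}q^{\ell/2}$ a \emph{node}. Nodes are counted by their labels $(\epsilon,k,\ell)$, so they are the zeros of $\Gamma(z^2)$, with multiplicity. The \emph{resonance conditions} are
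\begin{gather}
H(\epsilon p^{k/2}q^{\ell/2})=\pi^\epsilon_{k,\ell}\,H(\epsilon p^{k/2}q^{-\ell/2}),\label{res}\\
\pi^\epsilon_{k,\ell}=\xi^{k\ell}\prod_{\mu=0}^7\prod_{i=1}^k\prod_{j=1}^{\ell}\big(1-\epsilon h_\mu^{-1}p^{(k+1)/2-i}q^{(\ell+1)/2-j}\big).
\end{gather}
For symmetric $H$ this system is unchanged when $p$ and $q$ are interchanged. By \eqref{A2}, the function $P$ satisfies \eqref{res} with the factor $\xi^{k\ell}$ omitted.

Let $G=p^{\Z/2}q^{\Z/2}$. We call $\rho\in(0,1)$ \emph{admissible} if $\rho\notin G$; all radii below are chosen admissible. Let $B_\rho$ be the Hardy space of symmetric holomorphic functions on $\rho<|z|<1/\rho$, with the $L^2$ norm $\|\cdot\|_\rho$ of the circle $|z|=\rho$. We call $\varpi$ \emph{generic} if $a_+/a_-$ is irrational and no $h_\mu$ lies in $\pm G$. For generic $\varpi$ we define
\begin{equation}
X_\rho=\{H\in B_\rho\mid\eqref{res}\text{ holds at all nodes of modulus}>\rho\}.
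\end{equation}

\begin{Lemma}\label{linv}
For generic $\varpi$, the operator $A_+$ maps $X_{q\rho}$ into $X_\rho$.
\end{Lemma}

\begin{proof}
Let $H\in X_{q\rho}$ and $F=H/P$. All nodes and all poles of the coefficients lie in $\pm G$, where $P\neq0$. So we may work with $F$ and with $A^F=P^{-1}A_+P$, in which $V$ is replaced by
\begin{equation}\label{U}
U(z)=\frac{\prod_\mu\theta_p(sh_\mu z)}{\theta_p(z^2)\theta_p(qz^2)},\qquad U(pz)=\xi^{-2}U(z).
\end{equation}
Let $\omega=\epsilon p^{k/2}$ with $k\in\Z$. The conditions on $H$ say that
\begin{equation}\label{resF}
F(\omega q^{\ell/2})=\xi^{k\ell}F(\omega q^{-\ell/2}),\qquad \ell\in\Z,\quad p^{|k|/2}q^{|\ell|/2}>q\rho.
\end{equation}
The coefficients have at most simple poles, at the points $\omega$ and $\omega q^{\pm1/2}$, and
\begin{equation}\label{resid}
\Res_{z=\omega}\big(U(1/z)+\xi^{2k}U(z)\big)=0,\qquad \Res_{z=\omega q^{1/2}}\big(\xi^{-k}U(1/z)+V_b(z)\big)=0.
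\end{equation}
The first relation follows from $U(1/z)=\xi^{2k}U(\omega^2/z)$, and the second is checked in Appendix~\ref{sA}. By \eqref{resF} with $\ell=2,1$ and symmetry, all poles of $A_+H$ in the annulus cancel. Hence $A_+H\in B_\rho$.

Near the ray through $\omega$, define an involution $S$ by
\[
(SF)(z)=\xi^{2k\log(z/\omega)/\log q}F(\omega^2/z).
\]
By \eqref{U} it commutes with $A^F$. Condition \eqref{resF} says that $F_1=F-SF$ vanishes at the points $\omega q^{\ell/2}$. We must show that $A^FF_1=A^FF-SA^FF$ vanishes at the nodes $\omega q^{\ell/2}$ of modulus $>\rho$. For $\ell\ge2$ this is clear, as the coefficients are regular there. At $z_0=\omega q^{1/2}$, differentiating $SF_1=-F_1$ gives $q^{-1}F_1'(z_0/q)=\xi^{-k}F_1'(z_0)$. So $(A^FF_1)(z_0)$ equals $F_1'(z_0)$ times the second residue in \eqref{resid}, which is zero.
\end{proof}

When $a_+/a_-$ is rational, nodes collide, and \eqref{res} must be supplemented by conditions on derivatives. Fix any $\varpi_0\in\Omega$, and let $\rho_1>\dots>\rho_N$ be the distinct moduli exceeding $\rho$ of its nodes. For $\varpi$ near $\varpi_0$, the $j$-th \emph{cluster} consists of the nodes that tend to $\pm\rho_j$. Let $L_jH$ be the Hermite interpolation polynomial of $H$ on this cluster. By Cauchy's formula it is analytic in $\varpi$.

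\begin{Lemma}\label{lflat}
There are radii $\rho_j'>\rho_j$ and bounded linear maps $\Lambda_j$ from $B_{\rho'_j}$ to the range of $L_j$, analytic in $\varpi$ near $\varpi_0$, such that for generic $\varpi$ near $\varpi_0$
\begin{equation}\label{tri}
X_\rho=\{H\in B_\rho\mid L_jH=\Lambda_jH,\ j=1,\dots,N\}.
\end{equation}
\end{Lemma}

The proof is in Appendix~\ref{sB}. We take \eqref{tri} as the definition of $X_\rho$ at $\varpi_0$, and note three consequences.

First, consider a nontrivial linear combination of the equations \eqref{tri} at $\varpi_0$, and let $j$ be the largest index in it. The part coming from $L_j$ is a nontrivial combination of derivatives at $\pm\rho_j$. Apply the whole combination to $\phi(z)(z^n+z^{-n})$, where $\phi$ is a symmetric Laurent polynomial whose zeros at $\pm\rho_j$ remove all of these derivatives except one of highest order. The result grows like $\rho_j^{-n}$, since all other terms grow more slowly. So the equations are independent. Hence the codimension of $X_\rho$ is the number of nodes of modulus $>\rho$, and locally $X_\rho$ is the range of a projection that is analytic in $\varpi$. In particular, it is the limit of the generic spaces and does not depend on any choice.

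Second, the same test shows that the combination is unbounded for $\|\cdot\|_{\rho'}$ when $\rho'>\rho_j$. Therefore
\begin{equation}\label{dense}
X_\rho\text{ is dense in }X_{\rho'}\text{ for }\rho<\rho',\qquad\text{and}\qquad X_{\rho'}=B_{\rho'}\text{ for }\rho'>s.
\end{equation}

Third, every $H\in X_\rho$ is a limit of elements of generic spaces. When we say that something holds `by continuity', we refer to this fact. For instance, \eqref{res} and Lemma~\ref{linv} hold for all $\varpi\in\Omega$. The maps $A_+\colon X_{q\rho}\to X_\rho$ form an analytic family of bounded operators, once $B_{q\rho}$ is identified with $\ell^2$ through the base $(q\rho)^m(z^m+z^{-m})$.

Finally, we put
\begin{equation}
\cX(\gamma)=\bigcap_\rho X_\rho .
\end{equation}
This space consists of entire functions of $x$ and is invariant under $A_+$ and $A_-$. For irrational $a_+/a_-$ it is just the space of symmetric holomorphic solutions of \eqref{res} on $\C^*$.

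\section{The spectra $\Sigma_\pm(\gamma)$, $\gamma\in\C^8$}\label{s3}

Let $\Sigma_\delta(\gamma)$ be the multiset of eigenvalues of $A_\delta$ on $\cX(\gamma)$. The multiplicity of $E$ is the dimension of the root space $\bigcup_m\ker(A_\delta-E)^m$. We call $\rho$ \emph{small} if $\rho<s$ and $D(sz)\ne0$ for $|z|\le\rho$. The zeros of $c$ in $0<|z|\le\rho$ are then exactly the nodes there, and $c$ has no poles for $0<|z|<1$.

\begin{Lemma}\label{lfred}
For small $\rho$ and all $E\in\C$, the operator $A_+-E\colon X_{q\rho}\to X_\rho$ is Fredholm of index zero.
\end{Lemma}

\begin{proof}
Let $L^2_-$ be the closed span of $z^{-m}$, $m\ge0$, on $|z|=\rho$, and let $\mathsf P_-$ be the projection onto it. The maps $H\mapsto\mathsf P_-H$ and $H\mapsto\mathsf P_-H(q\,\cdot)$ identify $B_\rho$ and $B_{q\rho}$ with $L^2_-$. The map $H\mapsto\mathsf P_-(A_+-E)H$ on $B_{q\rho}$ then becomes the Toeplitz operator with symbol $V$, plus a compact operator. On $L^2_-$ its index is the winding number of $V$ along $|z|=\rho$. By \eqref{V}, this is the number of zeros of $c$ in $q\rho<|z|<\rho$. Passing to $X_{q\rho}$ and $X_\rho$ lowers the index by the difference of their codimensions, which is the same number.
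\end{proof}

\begin{Lemma}\label{llim}
Let $\varpi_j\to\varpi$ in $\Omega$, and let $\rho$ be small for $\varpi$. Suppose that $A_+H_j=E_jH_j$ at $\varpi_j$, with $0\ne H_j\in X_{q_j\rho}$, and that $q_j^{n_j}E_j\to\eta\in\C^*$ for some integers $n_j\to\infty$. Then $\eta\in q^\Z$. If $\eta=1$ and $\beta\in(s,1)$, then along a subsequence suitable multiples of $z^{n_j}H_j(z)$ tend to $c(z)$, locally uniformly in $\rho<|z|<\beta$.
\end{Lemma}

\begin{proof}
We often drop the index $j$. Take a small radius $\varrho$ slightly larger than $\rho$. Normalize $u_j=z^nH_j$ to have maximum modulus 1 on $q\varrho\le|z|\le\beta$. By symmetry and the maximum principle,
\begin{equation}\label{Hbd}
|H_j(z)|\le\max(|z|^{-1},|z|,\beta^{-1})^n,\qquad q\varrho\le|z|\le1/q\varrho .
\end{equation}
For $\varrho\le|z|\le\beta$ this gives $|(qz)^nH_j(z/q)|\le\max(q,\beta^2)^n$. Multiplying the eigenvalue equation by $(qz)^n$, we obtain
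\begin{equation}\label{first}
V(z)u_j(qz)=\eta u_j(z)+o(1),\qquad\varrho\le|z|\le\beta,
\end{equation}
uniformly away from the poles of the coefficients.

The maximum of $|u_j|$ is attained on $|z|=\beta$ or on $|z|=q\varrho$. By \eqref{first}, its maximum on $|z|=q\beta$ or on $|z|=\varrho$, respectively, is then bounded away from zero; here we use that $V\neq0$ on $|z|=\varrho$. These are interior circles. By Montel's theorem a subsequence tends to a holomorphic function $u\ne0$ on $q\varrho<|z|<\beta$, and $V(z)u(qz)=\eta u(z)$.

Next we apply \eqref{tri} with $\varpi_0=\varpi$, taking $\rho_i'\le\beta$ as we may. For each cluster in this annulus, \eqref{Hbd} gives $L_iH_j=O((\rho_i')^{-n})$. Since $L_iu_j=L_i(z^nL_iH_j)$ and $\rho_i<\rho_i'$, we get $L_iu_j\to0$. So $u$ vanishes at the nodes, with multiplicity. Hence $y=u/c$ is holomorphic for $q\varrho<|z|<\varrho'$, with some $\varrho'>\varrho$, and $y(qz)=\eta y(z)$. Its Laurent series is therefore a single term $Cz^m$, with $\eta=q^m$.
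\end{proof}

\begin{Theorem}\label{tspec}
For every $\varpi\in\Omega$, the multisets $\Sigma_\pm(\gamma)$ can be enumerated as $E_{n,\pm}(\gamma)$, $n=0,1,2,\dots$, so that \eqref{Eas} holds. For large $n$ the eigenvalues $E_{n,\pm}$ are simple and have a common eigenfunction $H_n$, which can be normalized so that
\begin{equation}\label{Has}
z^nH_n(z)\to c(z),\qquad n\to\infty,
\end{equation}
locally uniformly in $0<|z|<1$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{llim}, given $\varepsilon>0$, every sufficiently large eigenvalue of $A_+$ on $X_{q\rho}$ satisfies
\begin{equation}\label{loc}
|q^nE-1|<\varepsilon\quad\text{for some }n.
\end{equation}
This is uniform for $\varpi$ in compact sets. By Lemma~\ref{lfred} the resolvent $R(E)=(A_+-E)^{-1}$ exists whenever $E$ is not an eigenvalue. We view it as an operator on $X_\rho$. The inclusion $B_{q\rho}\to B_\rho$ has singular values $O(q^m)$. So $R(E)$ is of trace class, and it is analytic in $(E,\varpi)$ on the open set where it exists. Thus the eigenvalues are isolated and of finite multiplicity, and Riesz projections depend analytically on $\varpi$.

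For $\tilde\rho<\rho$ the resolvents for the two radii agree on $X_{\tilde\rho}$, at any $E$ where both exist. A root vector $H$ is a linear combination of the vectors $R(E)^mH$, $m\ge1$. So $H\in X_{\tilde\rho}$ implies $H\in X_{q\tilde\rho}$. By induction all root vectors lie in $\cX(\gamma)$, and the spectrum on $X_\rho$ is $\Sigma_+(\gamma)$.

To count eigenvalues we use the free case, in which the $h_\mu$ are
\[
\pm1,\qquad\pm p^{1/2},\qquad\pm q^{1/2},\qquad\pm(p/q)^{1/2}.
\]
Here $V_b$ and all $\pi^\epsilon_{k,\ell}$ vanish, and \eqref{A2}, \eqref{A4} give $c(z)=(pqz^{\pm2};p,q)/(1-z^2)$. Thus $\cX$ consists of the symmetric holomorphic multiples of $(pqz^{\pm2};p,q)$; for rational $a_+/a_-$ this follows by continuity. So $f=H/c$ has an expansion in the functions $z^{-n}-z^{n+2}$, $n\ge0$, and $A_+$ acts by $f(z)\mapsto f(qz)+q^2f(z/q)$. The eigenvalues are $q^{-n}+q^{n+2}$, each of multiplicity one.

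Now join $\gamma$ to the free case by a path. For large $n$ no eigenvalue crosses the circle $|E|=q^{-n-1/2}$, by \eqref{loc}. The circle therefore encloses exactly $n+1$ eigenvalues. Together with \eqref{loc}, this proves \eqref{Eas} and simplicity for large $n$.

Fix $z_0\in(s,1)$ with $c(z_0)\neq0$. By Lemma~\ref{llim} we can normalize the eigenfunction for $E_{n,+}$ by $z_0^nH_n(z_0)=c(z_0)$ for large $n$, and then \eqref{Has} holds. As $E_{n,+}$ is simple, $A_-H_n=E_n'H_n$ for some $E'_n$. Inserting \eqref{Has} in this equation gives $p^nE'_n\to1$, so $E_n'=E_{n,-}$ for large $n$.
\end{proof}

\section{The self-adjoint operators $\hat A_\pm(\gamma)$, $\gamma\in\cC\cup\cV$}\label{s4}

\subsection{The measure}

In this section $\gamma\in\cC\cup\cV$, so that the $h_\mu$ and $\xi$ are real and $w\ge0$ on $\T$. As $w$ is unchanged under $p\leftrightarrow q$, we may assume $p\le q$ in this subsection. Let
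\[
t=\exp\big(2r(\|\re\gamma\|_\infty-a)\big).
\]
On $\cC$ we have $t<1$. If $t\ge1$, then $\gamma\in\cV$, and $t$ is one of the sixteen numbers $sh_\mu^{\pm1}$. Denoting the other fifteen by $t'$, we get from \eqref{cell}
\begin{equation}\label{tt}
tt'<1,\qquad pqt^2<1.
\end{equation}
In this case we use \eqref{A3} to write
\[
w(z)=\frac{(z^{\pm2};q)}{(tz^\pm;q)}\,\tilde w(z),\qquad
\tilde w(z)=\frac{(pz^{\pm2};p)}{(ptz^\pm;p,q)\prod_{t'}(t'z^\pm;p,q)}.
\]
For $\tau=tq^n\geq1$ we define
\begin{equation}\label{mass}
m_n=\frac{2(\tau^{-2};q)\,\tilde w(\tau)}{(q;q)\,(q^{-n};q)_n\,(t\tau;q)_n}.
\end{equation}
For $n=0$ it is understood that the factor $1-pt^2$ is cancelled from the numerator and denominator of $\tilde w(t)$. For all but finitely many $t$, the number $m_n$ is twice the residue of $w(z)/z$ at $\tau$. We put
\begin{equation}\label{meas}
\langle\Phi\rangle=\oint_\T\Phi(z)w(z)\frac{dz}{2\pi iz}+\sum_{n\ge0:\ tq^n>1}m_n\Phi(tq^n).
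\end{equation}

\begin{Lemma}\label{lmeas}
The masses in \eqref{meas} are positive. If $\Phi$ is symmetric, holomorphic in $z$ near $\T\cup(s,1/s)$, and analytic in $\gamma$, then $\langle\Phi\rangle$ is real-analytic in $\gamma\in\cV$.
\end{Lemma}

\begin{proof}
Each of $(q^{-n};q)_n$ and $(t\tau;q)_n$ is a product of $n$ negative factors. By \eqref{tt} and $p\le q$, all factors of $\tilde w(\tau)$ are positive, apart from the cancelled one. So $m_n$ is analytic, and it is positive for $\tau>1$.

Since $pt<1$, the denominator of $w$ vanishes on $\T$ only when some $\tau=tq^n$ equals 1. So analyticity is clear away from these values. For $\tau$ near 1, write
\[
\Phi(z)w(z)=\Psi(z)\frac{(1-z)(1-1/z)}{(1-\tau z)(1-\tau/z)},
\]
with $\Psi$ symmetric and holomorphic near $\T$. The difference $\Psi(z)-\Psi(\tau)$ is divisible by the denominator, so its contribution is analytic. The integral of the fraction is $2/(1+\tau)$ for $\tau\le1$, and $2/(\tau+\tau^2)$ for $\tau>1$. In the second case the mass at $\tau$ adds $2(\tau-1)\Psi(\tau)/(\tau+\tau^2)$. The remaining contribution is thus $2\Psi(\tau)/(1+\tau)$ on both sides of $\tau=1$.
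\end{proof}

Let $\cH(\gamma)$ be the Hilbert space of symmetric functions that are square integrable for \eqref{meas}. By \eqref{dense}, $X_\rho$ is dense in it for $\rho<s$. For $\gamma\in\cC$ there are no masses, and $H\mapsto H/c$ is a multiple of a unitary map onto the space $L^2([0,\pi/2r],dx)$ used in \cite{R}.

\subsection{Two bilinear identities}

Using \eqref{A1} and \eqref{A2}, we define
\begin{gather}
Q(z)=\frac{c(sz)c(z/s)}{c(\sqrt{p/q}\,z)\,c(\sqrt{q/p}\,z)}=(pq)^2z^{-8}\prod_{\mu=0}^7(1-h_\mu z)(1-z/h_\mu),\\
\cW[H](z)=H(sz)H(z/s)-Q(z)H(\sqrt{p/q}\,z)H(\sqrt{q/p}\,z).
\end{gather}

\begin{Lemma}\label{lbil}
Let $\gamma\in\cC\cup\cV$ and $\rho<s$.
\begin{enumerate}
\item[(a)] For $H,K\in X_{q\rho}$ we have $\langle KA_+H\rangle=\langle HA_+K\rangle$.
\item[(b)] If $H,K\in\cX(\gamma)$ are eigenfunctions of $A_+$ with the same eigenvalue, then $H/K$ is $q$-periodic.
\item[(c)] If $H\in\cX(\gamma)$ is an eigenfunction of $A_+$, then $\cW[H](z)$ is a constant multiple of $c(sz^\pm)$.
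\end{enumerate}
\end{Lemma}

\begin{proof}
Write $(\Delta_qZ)(z)=Z(q^{1/2}z)-Z(q^{-1/2}z)$, and set
\[
Z_q[H,K]=\frac{H(q^{1/2}z)K(q^{-1/2}z)-K(q^{1/2}z)H(q^{-1/2}z)}{c(q^{1/2}z^\pm)},\qquad Y[H]=\frac{\cW[H]}{c(sz^\pm)}.
\]
We take $H,K\in X_{q\rho}$ in the first function and $H\in X_{pq\rho}$ in the second. From \eqref{V} we get
\begin{equation}\label{green}
\Delta_qZ_q[H,K]=w\,(KA_+H-HA_+K).
\end{equation}
With $z_\pm=p^{\pm1/2}z$ we have $Q(q^{1/2}z)=V(z_-)/V(z_+)$, and hence
\[
c(p^{1/2}z^\pm)\,Y[H](q^{1/2}z)=V(z_+)H(qz_+)H(z_-)-V(z_-)H(qz_-)H(z_+).
\]
Subtract the same formula with $z\to1/z$. As $Y[H]$ is symmetric and $V_b(z_+)=V_b(z_-)$, we find $\Delta_qY[H]=Z_p[A_+H,H]$. The partner of \eqref{green} now yields
\begin{equation}\label{green2}
\Delta_p\Delta_qY[H]=w\,\big(HA_-A_+H-(A_+H)(A_-H)\big).
\end{equation}

First let $\gamma\in\cC$. We claim that $Z_q[H,K]$ is holomorphic on $q^{1/2}\le|z|\le q^{-1/2}$, and $Y[H]$ on $s\le|z|\le1/s$. By \eqref{A1} and \eqref{A3},
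\[
c(q^{1/2}z^\pm)=\frac{\theta_p(z^2)}{\theta_q(z^2)}D(sq^{1/2}z^\pm),\qquad c(sz^\pm)=\theta_p(z^2)\theta_q(z^{-2})D(pqz^\pm),
\]
and the $D$-factors have no zeros on the respective annuli. The numerator of $Z_q$ vanishes at the zeros of $\theta_p(z^2)$, by symmetry and \eqref{res} with $\ell=1$. Next, with $\pi^\epsilon_{0,1}=1$, we have
\[
\pi^\epsilon_{k+1,1}=Q(\epsilon p^{k/2})\,\pi^\epsilon_{k-1,1}\quad(k\ge1),\qquad(\pi^\epsilon_{1,1})^2=Q(\epsilon).
\]
So $\cW[H]$ vanishes at the zeros of $\theta_p(z^2)$, and likewise at those of $\theta_q(z^{-2})$. By symmetry it vanishes to second order at $\pm1$. This proves the claim for irrational $a_+/a_-$, and it follows in general by continuity. Integrating \eqref{green} over $\T$ gives (a).

Let $Z$ stand for either $Z_q[H,K]$ or $Y[H]$, and let $wB$ be the right side of \eqref{green} or \eqref{green2}. Comparing Laurent coefficients, we get for $z,z'\in\T$
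\begin{equation}\label{rep}
Z(z)-Z(z')=\big\langle\big(k(z,\cdot)-k(z',\cdot)\big)B\big\rangle,\qquad k(z,u)=\sum_{m\ne0}\frac{z^m(u^m+u^{-m})}{2d_m}.
\end{equation}
Here $d_m=q^{m/2}-q^{-m/2}$ in the first case, and $d_m=(p^{m/2}-p^{-m/2})(q^{m/2}-q^{-m/2})$ in the second. The series converges for $u$ near $\T$. Expanding $1/d_m$ in geometric series shows that $k(z,\cdot)$ continues meromorphically to $\C^*$, with poles only on the rays through $z$ and $1/z$.

Now fix nonreal $z,z'\in\T$, and let $\gamma$ vary over $\cV$. Locally we can let $H$ and $K$ depend analytically on $\gamma$, by applying the analytic projections of Section~\ref{s2} to fixed functions. By Lemma~\ref{lmeas}, both sides of (a) and of \eqref{rep} are then real-analytic. The set of points near which these identities hold for all $H,K$ is therefore open and closed in $\cV$. It contains $0$, so it is all of $\cV$.

Under the hypotheses of (b) and (c) we have $B=0$. So $Z$ is constant, by \eqref{rep}. This proves (c). It also proves (b), because $Z_q[H,K]$ changes sign under $z\to1/z$ and hence vanishes.
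\end{proof}

\subsection{Self-adjointness}

\begin{Theorem}\label{tsa}
For all $a_\pm>0$ and $\gamma\in\cC\cup\cV$, the operators $A_\pm$ are essentially self-adjoint on $\cX(\gamma)\subset\cH(\gamma)$. Their closures $\hat A_\pm(\gamma)$ have a joint orthonormal base of eigenvectors in $\cX(\gamma)$, with eigenvalues $\Sigma_\pm(\gamma)$. In particular, both are bounded below and unbounded above.
\end{Theorem}

\begin{proof}
Let $\rho$ be small. The conjugation $H(z)\mapsto\overline{H(\bar z)}$ preserves $X_\rho$ and commutes with $A_+$. On the support of the measure it is complex conjugation. So $A_+$ is symmetric on $X_{q\rho}$, by Lemma~\ref{lbil}(a). In particular, $\Sigma_+(\gamma)$ is real and all root vectors are eigenvectors.

For nonreal $E$ the range $(A_+-E)X_{q\rho}=X_\rho$ is dense. Hence the closure is self-adjoint, and its resolvent extends $R(E)$. For $H\in X_\rho$, the vector $R(E)H$ is meromorphic in $E\in\C$. The spectral measure of $H$ is thus carried by $\Sigma_+(\gamma)$, and the spectral projections act on $H$ as the Riesz projections do. By density, the closure has pure point spectrum, and its eigenspaces are the eigenspaces in $\cX(\gamma)$. These are finite-dimensional, and $A_-$ acts symmetrically on each of them.
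\end{proof}

We now state what we need from \cite{R} (Lemmas 2.1 and 6.1, Theorems 2.9, 4.3, 4.4 and 5.3, and Corollary 5.4). Let $\gamma\in\cC$, $\re\gamma\in\Pi_r$ and $d=e^{-2r\sigma}$. The operator $\cI\colon\cH(\gamma)\to\cH(\gamma')$ given by
\begin{equation}\label{I}
(\cI H)(z)=\frac{\pi}{2r}P(\gamma';z)\oint_\T\Gamma(dz^\pm u^\pm)P(u)H(u)w(u)\frac{du}{2\pi iu}
\end{equation}
is Hilbert--Schmidt and injective, with dense range. It is the operator $\cI(\gamma')$ of \cite{R}, written in terms of $H=cf$. If $a_l/a_s\notin\N$, there are orthonormal bases of $\cH(\gamma)$ and $\cH(\gamma')$ such that $\cI$ maps the $n$-th vector of the first to a positive multiple of the $n$-th vector of the second. These vectors are holomorphic on $\C^*$ and satisfy \eqref{res} for $\min(k,\ell)=1$. They are joint eigenfunctions of $A_\pm$, with the same eigenvalues for $\gamma$ and $\gamma'$. For the A$\Delta$O with shift $a_s$, a holomorphic eigenfunction base already exists when $a_l/a_s\ne1,2$. The self-adjoint operators of \cite{R} are the ones that are diagonal in these bases.

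On $\cC$, the proof of Lemma~\ref{lbil}(a) used only holomorphy and the conditions \eqref{res} with $\ell=1$ and $p^k\ge q$. It therefore applies when $K$ is one of these base vectors. Such a $K$ lies in the domain of $\hat A_+^*=\hat A_+$ and is an eigenvector. So, up to the additive constants, the operators of \cite{R} are our $\hat A_\pm(\gamma)$. In particular,
\begin{equation}\label{seed}
\Sigma_\pm(\gamma)=\Sigma_\pm(\gamma'),\qquad\gamma\in\Pi_r,\quad a_+/a_-\notin\mathbb Q.
\end{equation}

\section{Weyl group symmetry and nondegeneracy}\label{s5}

\begin{Theorem}\label{tE8}
For all $a_\pm>0$, all $\gamma\in\C^8$ and all $w\in W(E_8)$ we have $\Sigma_\pm(w\gamma)=\Sigma_\pm(\gamma)$, including multiplicities. If $\gamma$ and $w\gamma$ lie in $\cC\cup\cV$, then $\hat A_\delta(\gamma)$ and $\hat A_\delta(w\gamma)$ are unitarily equivalent, for $\delta=+,-$.
\end{Theorem}

\begin{proof}
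The quantities $V$, $b_\epsilon$, $b'_\epsilon$ and $\pi^\epsilon_{k,\ell}$ are permutation invariant. A single sign flip leaves $V$ and $b_\epsilon$ fixed, and multiplies $b_\epsilon'$ by $-\epsilon$ and $\pi^\epsilon_{k,\ell}$ by $(-\epsilon)^{k\ell}$. So $A_\pm$ and $\cX$ are $W(D_8)$-invariant. Since $-1\in W(D_8)$, it remains to treat $\gamma\mapsto\gamma'$.

By Lidskii's theorem,
\[
T(E,\gamma):=\operatorname{tr}R(E)=\sum_{n\ge0}\frac1{E_{n,+}(\gamma)-E}.
\]
The difference $T(E,\gamma)-T(E,\gamma')$ is holomorphic on the open set
\[
\{(E,\gamma)\in\C\times\C^8\mid E\notin\Sigma_+(\gamma)\cup\Sigma_+(\gamma')\}.
\]
This set is connected, because its fibers over $\C^8$ are nonempty and connected. For irrational $a_+/a_-$ the difference vanishes over the open subset $\Pi_r$ of $\R^8$, by \eqref{seed}. Hence it vanishes identically. By continuity the same holds for all $a_\pm$. Now compare poles and residues in $E$. The last assertion follows from Theorem~\ref{tsa}.
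\end{proof}

The next result gives a criterion for simplicity that is not itself $W(E_8)$-invariant. Theorem~\ref{tE8} will spread it over the whole cell.

\begin{Theorem}\label{tl1}
If $\gamma\in\cC\cup\cV$ and $\|\re\gamma\|_1<4a+2a_\delta$, then $\hat A_\delta(\gamma)$ has simple spectrum.
\end{Theorem}

\begin{proof}
Take $\delta=+$, and suppose that $K_1,K_2$ are independent eigenfunctions with the same eigenvalue. By Lemma~\ref{lbil}(b), $K_1/K_2$ is $q$-periodic. Choose $v$ with $v^2\notin\R$ at which this ratio is finite. Then the eigenfunction $H=K_1-(K_1/K_2)(v)K_2$ vanishes on the disjoint sets $vq^\Z$ and $v^{-1}q^\Z$. So
\[
H(z)=\vartheta(z)H_*(z),\qquad\vartheta(z)=\theta_q(vz^\pm),
\]
with $H_*\ne0$ symmetric and holomorphic on $\C^*$.

At $z=v/s$ the two terms of $\cW[H]$ contain the factors $H(v)$ and $H(v/q)$, so they vanish. The function $c(sz^\pm)$ has only real zeros. By Lemma~\ref{lbil}(c), $\cW[H]$ vanishes identically. Since $\vartheta(qz)=\vartheta(z)/(qz^2)$, this says
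\begin{equation}\label{W0}
H_*(sz)H_*(z/s)=p^2Q(z)H_*(\sqrt{p/q}\,z)H_*(\sqrt{q/p}\,z).
\end{equation}
Let $M(\varrho)$ be the mean of $\log|H_*|$ over $|z|=\varrho$. By Jensen's formula it is a convex function of $\log\varrho$, and by symmetry an even one. As $|\log s|>|\log\sqrt{p/q}|$, averaging the logarithm of the modulus of \eqref{W0} over $\T$ gives
\[
0\le2M(s)-2M(\sqrt{p/q})=2\log p+2\log pq+\sum_\mu\big|\log|h_\mu|\big|=2r\big(\|\re\gamma\|_1-4a-2a_+\big).
\]
This contradicts the hypothesis.
\end{proof}

\begin{Theorem}\label{tV}
For all $a_\pm>0$ and $\gamma\in\cV$, both $\hat A_+(\gamma)$ and $\hat A_-(\gamma)$ have simple spectrum. Their joint eigenfunctions can be ordered so that
\[
E_{0,\delta}(\gamma)<E_{1,\delta}(\gamma)<E_{2,\delta}(\gamma)<\cdots
\]
holds for $\delta=+$ and $\delta=-$ simultaneously. Each $E_{n,\delta}$ is real-analytic in $(a_+,a_-,\gamma)$ and satisfies $E_{n,\delta}(w\gamma)=E_{n,\delta}(\gamma)$ for all $w\in W(E_8)$.
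\end{Theorem}

\begin{proof}
By Theorem~\ref{tE8} we may replace $\gamma$ by a point of its orbit with maximal $\gamma_0$. Using $W(D_8)$, we arrange that $\gamma_0\ge\dots\ge\gamma_6\ge|\gamma_7|$. The reflection in the root $\alpha=\frac12(1,-1,\dots,-1,1)$ changes $\gamma_0$ by $-\langle\alpha,\gamma\rangle/2$. Maximality gives $\langle\alpha,\gamma\rangle\ge0$, that is, $\gamma_1+\dots+\gamma_6\le\gamma_0+\gamma_7$. Hence
\[
\|\gamma\|_1\le2(\gamma_0+|\gamma_7|)<4a,
\]
and simplicity follows from Theorem~\ref{tl1}.

By \eqref{loc}, the spectra are locally uniformly bounded below. Since the Riesz projections are analytic, so are the $n$-th smallest eigenvalue of either operator and its eigenprojection. The permutation of $\N$ that relates the two increasing orderings is thus locally constant on the convex set $\{\varpi\mid\gamma\in\cV\}$. For $a_+=a_-$ the two operators coincide, so it is the identity. Invariance of each level follows from Theorem~\ref{tE8}.
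\end{proof}

Neither the constant $2a$ in \eqref{cell} nor the constant $4a+2a_\delta$ in Theorem~\ref{tl1} can be improved, whatever the value of $a_+/a_-$. The second example below comes from the rank-two case of the kernel noted in \cite[Subsection~2.1]{R}.

\begin{Theorem}\label{tsharp}
Let $a_\pm>0$ and $\delta\in\{+,-\}$.
\begin{enumerate}
\item[(a)] At the boundary point $\gamma^*=(a,a,a,a,0,0,0,0)$ of $\cV$, the multiset $\Sigma_\delta(\gamma^*)$ has a multiple element.
\item[(b)] There are $\gamma\in\Pi_r$ with $\|\gamma\|_1=4a+2a_\delta$ for which $\hat A_\delta(\gamma)$ has a degenerate eigenvalue.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $\delta=+$.

(a) First let $a_+/a_-$ be irrational. By \eqref{V}, $V$ has a triple zero at $z=1$, while $V_b$ is regular there. Writing $j$ for the 2-jet at $z=1$, we get $j(A_+H)=j(V_b)j(H)$, and hence
\[
j(R(E)H)=j(V_b-E)^{-1}j(H).
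\]
Integrating around $E^*=V_b(1)$ shows that the Riesz projection $\mathsf P$ at $E^*$ satisfies $j(\mathsf PH)=j(H)$. By \eqref{dense}, the functionals $H(1)$ and $H''(1)$ are independent on $X_\rho$. So $\mathsf P$ has rank at least two.

The number $E^*$ extends continuously to all $a_\pm>0$. Indeed, $b'_1=0$, and $b_1$ contains the factor $\theta_p(q^{-1/2})^4$, which cancels the denominator of $\cE(1)$. The terms with $\epsilon=-1$ are regular. Continuity of Riesz projections now gives (a) for rational ratios.

(b) Let $b=(2a+a_+)/4$, so that $b<a$. For small $\eta>0$, the vector
\[
\gamma=(b,b,b,b,-b,-b,-b,-b)-\eta\zeta
\]
has $\sigma=2\eta$, lies in $\Pi_r$, and satisfies $\|\gamma\|_1=4a+2a_+$. We flip its first four signs, which changes neither the operator nor its domain. Then all $h_\mu>1$ and $\sigma=2b$, so that $\xi=1/p$.

For each $v\in\C^*$, the function $\theta_q(vz^\pm)$ satisfies \eqref{resF} with this $\xi$. Hence $H_v=P(z)\theta_q(vz^\pm)$ lies in $\cX$; for rational $a_+/a_-$ this follows by continuity. We have $A_+H_v=gH_v$, where
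\[
g(z)=U(z)/(qz^2)+U(1/z)z^2/q+V_b(z).
\]
This function is independent of $v$, and by \eqref{U} it is $p$-periodic. As $gH_v$ is holomorphic for all $v$, the poles of $g$ are zeros of $P$. There are none in $s\le|z|\le1/s$, which contains a period annulus. So $g$ is constant, and the $H_v$ span a two-dimensional space of eigenfunctions.
\end{proof}

\section{Singular value and eigenvector asymptotics}\label{s6}

In this section $\gamma\in\cC$ and $\re\gamma\in\Pi_r$. Let $\lambda_0\ge\lambda_1\ge\cdots$ be the singular values of \eqref{I}, and let $f_n\in L^2([0,\pi/2r],dx)$ be the corresponding unit eigenvectors of $\cI^*\cI$. As in \cite{R}, their phases are fixed by requiring $cf_n$ to be real on $\T$, and positive for small $x>0$. Section~7 of \cite{R} compares them with an orthonormal base $\psi_n$ built from orthogonal polynomials. All we need is the fact, shown there, that
\begin{equation}\label{psi}
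\Big\|\psi_n-\sqrt{r/\pi}\,\Big(z^{-n}+\frac{c(1/z)}{c(z)}z^n\Big)\Big\|\to0 .
\end{equation}
The four conjectures of \cite{R} are the asymptotic statements in the following theorem.

\begin{Theorem}
Let $a_\pm>0$, $\gamma\in\cC$ and $\re\gamma\in\Pi_r$. All functions $cf_n$ are entire in $x$. For large $n$ the singular value $\lambda_n$ is nondegenerate, and $cf_n$ is the joint eigenfunction with eigenvalues $E_{n,\pm}\sim\exp(2nra_\mp)$. Moreover,
\begin{equation}
\lambda_n\sim\kappa_n:=\frac{\pi\,\Gamma(d^2)}{r\,(p;p)(q;q)}\,d^{\,n},\qquad\|f_n-\psi_n\|\to0,\qquad n\to\infty.
\end{equation}
\end{Theorem}

\begin{proof}
We may assume $p\le q$. Let $H_n$ be as in Theorem~\ref{tspec}. With the normalization used in its proof, $H_n$ is real on $\T$. We first extend \eqref{Has} to the unit circle. Put
\[
u_n=z^nH_n,\qquad g(z)=(1-z^2)c(z),\qquad g_n(z)=(1-z^2)V(z)u_n(qz).
\]
The function $g$ is holomorphic and nonzero near $\T$, with $g(1)>0$. The eigenvalue equation reads
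\[
q^n(E_{n,+}-V_b(z))(1-z^2)H_n(z)=z^{-n}g_n(z)-z^{n+2}g_n(1/z).
\]
Let $S_n$ consist of the two circles $|z\mp1|=1/n$ and the part of $\T$ outside them. On $S_n$ the powers $z^{\pm n}$ are uniformly bounded, and $V_b=O(n^2)$.

We claim that $g_n-g\to0$ uniformly on $S_n\cup S_n^{-1}$. For $p<q$ this follows from \eqref{Has}, because $(1-z^2)V(z)$ is holomorphic near $\T$. For $p=q$ that function has at most simple poles at $z=\epsilon=\pm1$. But then $c(\epsilon q)=0$, and $u_n(\epsilon q)=(\epsilon q)^n\pi^\epsilon_{1,1}H_n(\epsilon)$ is exponentially small, since $H_n(\epsilon)=O(\beta^{-n})$ for every $\beta<1$. So the claim holds in this case too.

By the maximum principle we conclude that
\[
(1-z^2)H_n(z)=z^{-n}g(z)-z^{n+2}g(1/z)+o(1),
\]
uniformly on $\T$ and on the two discs $|z\mp1|\le1/n$. Dividing by $g$, and applying Cauchy's estimate to the derivative at $z=1$, we obtain
\begin{equation}\label{circ}
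\frac{H_n(z)}{c(z)}=z^{-n}+\frac{c(1/z)}{c(z)}z^n+o(1)\quad\text{on }\T,\qquad H_n(1)=ng(1)+o(n).
\end{equation}
In particular, $\langle H_n^2\rangle\to2$, and $H_n(1)>0$ for large $n$.

Next, let $H\in X_{q\rho}(\gamma)$ and $K\in X_{q\rho}(\gamma')$. In $\cH(\gamma')$ we have
\[
(K,\cI A_+(\gamma)H)=(A_+(\gamma')K,\cI H).
\]
For irrational $a_+/a_-$ this follows from the results quoted in Section~\ref{s4}, and it extends to all ratios by continuity. So $\cI$ and $\cI^*$ map eigenspaces to eigenspaces with the same eigenvalue. Hence $\cI^*\cI$ has an eigenvector base in $\cX(\gamma)$. As its eigenspaces are finite-dimensional, all $cf_n$ are entire. For large $n$ we also get $\cI H_n=\nu_nH_n(\gamma';\cdot)$, with some $\nu_n\neq0$.

To find $\nu_n$ we continue \eqref{I} past its first poles, as in \cite[Subsection~2.2]{R}. Fix $z=dy$, with $y$ nonreal and $|y|$ slightly less than 1. The poles $u=y^{\pm1}$ have then crossed $\T$, and the integral over $\T$ is $O(1)$ by \eqref{circ}. Using \eqref{A4}, we get
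\[
\nu_n\frac{H_n(\gamma';z)}{P(\gamma';z)}=\kappa_0\,\Gamma(z^2)\Gamma(y^{-2})\,w(y)P(y)H_n(y)+O(1).
\]
The numbers $h_\mu$ for $\gamma'$ are $1/(dh_\mu)$, so
\[
\Gamma(z^2)\Gamma(y^{-2})\,w(y)P(y)c(y)=\Gamma(z^2)\prod_\mu\frac{(sy/h_\mu;p,q)}{(sh_\mu/y;p,q)}=\frac{c(\gamma';z)}{P(\gamma';z)}\ne0.
\]
Multiplying by $y^n$ and using \eqref{Has} on both sides gives $\nu_n\sim\kappa_0d^{\,n}=\kappa_n$.

The singular value belonging to $H_n$ is therefore asymptotic to $\kappa_n$. These numbers eventually decrease strictly to zero, while the finitely many other singular values are positive. So for large $n$ this singular value is $\lambda_n$, and it is nondegenerate. By \eqref{circ} and the phase convention, $f_n=(\sqrt{r/\pi}+o(1))H_n/c$. Comparison with \eqref{psi} completes the proof.
\end{proof}

\appendix

\section{The functions $\theta_p$, $\Gamma$ and $V_b$}\label{sA}

We write
\[
(z;p)=\prod_{i\ge0}(1-zp^i),\qquad(z;p)_n=\prod_{i=0}^{n-1}(1-zp^i),\qquad(z;p,q)=\prod_{i,j\ge0}(1-zp^iq^j).
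\]
The theta function and the elliptic gamma function \cite{R97} are
\[
\theta_p(z)=(z;p)(p/z;p),\qquad\Gamma(z)=\frac{(pq/z;p,q)}{(z;p,q)}.
\]
The functions of \cite{R} are $G(x)=\Gamma(s/z)$, $E(x)=(sz;p,q)$ and $R_+(x)=\theta_p(p^{1/2}z)$. The following identities are immediate from the products:
\begin{gather}
\theta_p(pz)=\theta_p(1/z)=-\theta_p(z)/z,\qquad\Gamma(qz)=\theta_p(z)\Gamma(z),\qquad\Gamma(pq/z)=1/\Gamma(z),\label{A1}\\
(z;p,q)(pqz;p,q)=(1-z)(pz;p,q)(qz;p,q),\label{A2}\\
1/\Gamma(z^\pm)=\theta_p(z)\theta_q(1/z)=(z^\pm;q)(pz^\pm;p),\qquad\Gamma(qz^\pm)=\theta_p(z)/\theta_q(z),\label{A3}\\
(z^2;p,q)=\prod_{\epsilon=\pm1}\prod_{i,j=0}^1(\epsilon p^{i/2}q^{j/2}z;p,q),\qquad\lim_{z\to1}(1-z)\Gamma(z)=\frac1{(p;p)(q;q)}.\label{A4}
\end{gather}

To check the second relation in \eqref{resid}, let $a_+/a_-$ be irrational and put $z=\epsilon p^{k/2}q^{1/2}(1+\eta)$. By \eqref{A1}, both $\xi^{-k}U(1/z)$ and $-V_b(z)$ have the principal part
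\[
\frac{b_\epsilon}{2\eta\,\theta_p(1/q)(p;p)^2}\quad(k=0),\qquad\frac{b'_\epsilon}{2\eta\,\theta_p(1/q)(p;p)^2}\quad(k=1).
\]
The other values of $k$ follow from \eqref{U} and the periodicity of $V_b$.

The additive coefficient in \cite[Section~3]{R} is written with an auxiliary parameter on which it does not depend. Choosing this parameter equal to $\pi/2r+ia$ gives \eqref{Vb} with $\cE$ replaced by $\cE-\cE(1)$. The two coefficients thus differ by a $\gamma$-independent multiple of
\[
\sum_{\epsilon=\pm1}(b_\epsilon+b_\epsilon')=\frac2{(p;p)^8}\sum_{\lambda\in E_8}p^{\langle\lambda,\lambda\rangle/2}e^{-2r\langle\lambda,\gamma\rangle}.
\]
The equality follows from Jacobi's triple product identity. The right side is a sum over the root lattice, so it is $W(E_8)$-invariant.

\section{Proof of Lemma~\ref{lflat}}\label{sB}

We construct $\Lambda_j$ by induction on $j$. Choose $\rho'=\rho'_j$ slightly larger than $\rho_j$, and $\rho''$ slightly smaller. In particular, for each node $\epsilon p^{k/2}q^{\ell/2}$ of the $j$-th cluster, the point $\epsilon p^{k/2}q^{-\ell/2}$ lies in $\rho'<|z|<1/\rho'$. The space $X_{\rho'}$ involves only earlier clusters. By the induction hypothesis and the independence argument following \eqref{tri}, it is the range of an analytic projection $\mathsf P$ on $B_{\rho'}$.

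For generic $\varpi$, let $\Lambda_jH$ be the Lagrange polynomial that takes the values
\[
\pi^\epsilon_{k,\ell}\,(\mathsf PH)(\epsilon p^{k/2}q^{-\ell/2})
\]
at the nodes of the cluster. Given the earlier equations, $L_jH=\Lambda_jH$ is then equivalent to \eqref{res} on this cluster. If the cluster has only one positive node, $\Lambda_j$ is analytic and we are done.

Otherwise, $\Lambda_j$ has at worst a pole along the hypersurface on which $a_+/a_-$ takes its value at $\varpi_0$. In this case some node of the cluster has $\ell\ge2$, so $\rho_j<q$. Let $\varpi_1$ be a point of the hypersurface near $\varpi_0$, at which the cluster collapses to $\pm y$. Assume that the numerator of $V$ in \eqref{V} does not vanish at $\pm y/q$. Such points are dense in the hypersurface. So it suffices to show that $\Lambda_j$ stays bounded as generic $\varpi$ tend to $\varpi_1$, since the leading coefficient of a pole would then vanish identically.

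For generic $\varpi$ the nodes are distinct, so the conditions \eqref{res} already have the form \eqref{tri}. Hence \eqref{dense} applies, and $X_{\rho''}$ is dense in $X_{\rho'}$. As $\Lambda_j=L_j$ on $X_{\rho''}$, we only need an estimate
\begin{equation}\label{Bgoal}
\|L_jH\|\le C\|H\|_{\rho'},\qquad H\in X_{\rho''},
\end{equation}
with $C$ uniform for generic $\varpi$ near $\varpi_1$.

By Lemma~\ref{linv}, $A_+H\in X_{\rho''/q}$. Divide the nodes $y_i$ of the cluster by $q$. Those with $\ell\le2$ become zeros of $1/V$. Those with $\ell\ge3$, if there are any, become the nodes of an earlier cluster $j'$. Let
\[
K=L_{j'}A_+H=\Lambda_{j'}A_+H,
\]
with $K=0$ if there are none. We may assume that $\rho'$ was chosen with $\rho'/q\le\rho'_{j'}$. The induction hypothesis then gives
\[
\|K\|\le C\|A_+H\|_{\rho'/q}\le C\|H\|_{\rho'}.
\]
On two small discs around $\pm y/q$ the function $1/V$ is holomorphic. Hence so is
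\[
\Psi(z)=H(qz)-\frac{(A_+H)(z)-K(z)}{V(z)}=\frac{K(z)-V(1/z)H(z/q)-V_b(z)H(z)}{V(z)}.
\]
The first expression shows that $\Psi(y_i/q)=H(y_i)$ for every node of the cluster. In the second, $z$ and $z/q$ stay in a compact part of the annulus $\rho'<|z|<1/\rho'$, because $\rho_j<q$. The coefficients are uniformly bounded on the boundaries of the discs. So $|\Psi|\le C\|H\|_{\rho'}$ there. Cauchy's formula for the interpolation polynomial now gives \eqref{Bgoal}. \qed

\end{document}
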